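# Hamilton–Jacobi equations on Finsler manifolds and length spaces: a sharp pointwise condition for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove comparison, existence and uniqueness for $u+H(x,|\nabla u|)=0$ on complete length spaces. We assume no convexity or coercivity of $H$, no regularity of sub- and supersolutions beyond semicontinuity, and no uniform continuity in $x$, not even locally. The usual structure condition in $x$ is replaced by a sharp integral test at each point. The key fact is that wherever a subsolution exceeds a supersolution, one of the two is automatically locally Lipschitz. On a complete $C^1$ Finsler manifold, the results hold for the usual viscosity solutions if and only if the model space is Asplund. We also treat the Cauchy problem.

## 1. Introduction

### Known results

Jaramillo, Jiménez-Sevilla, Ródenas-Pedregosa and Sánchez-González [JJRS] study $u+H(x,\|du\|_x)=0$ on a complete $C^1$ Finsler manifold whose model space has a $C^1$ Lipschitz bump function. They assume their condition (A), or the weaker condition $(*)$ of [DG]. The latter says that $H$ is uniformly continuous in $r$, uniformly in $x$, and that for some modulus $\omega$,
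$$|H(x,r)-H(y,r)|\le \omega\big(d(x,y)(1+r)\big).\tag{S}$$

Their main theorem [JJRS, Theorem 4.4] compares a bounded subsolution with a bounded supersolution, provided one of the two is Lipschitz near each point. Their existence result (Corollary 4.12) needs a coercivity-type assumption. For the Cauchy problem they need the same Lipschitz hypothesis (Theorem 5.4), and existence is conditional on the continuity of the Perron function (Corollary 5.8). Earlier results on Banach spaces and Riemannian manifolds are in [BZ, DG, AFL].

The most general theory I know for non-convex Hamiltonians of this form is that of Gangbo and Święch [GS] on complete geodesic or length spaces; see also [AF] and [MN, §2]. It needs no Lipschitz hypothesis on the solutions. It does require uniform continuity of $H$ and (S) on bounded sets, together with growth conditions in $r$. Control-based and Monge solutions [GHN, LSZ, LW] allow rougher data in some cases, but rely on eikonal, monotone or convex structure. In $\mathbb R^n$, Osgood-type relaxations of (S) by concave barriers are classical; see [CIL].

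### Hypotheses

Throughout, $(X,d)$ is a complete length space with more than one point, and $B(x,s)$ is an open ball. Fix $o\in X$ and put $w(x)=1+d(x,o)$. Let $H:X\times[0,\infty)\to\mathbb R$ be continuous. For $a<b$ define
$$\delta_{a,b}(x,r)=\sup\{s\in(0,1]:\ H(\cdot,r)\ge a\text{ on }B(x,s),\ \text{ or }\ H(\cdot,r)\le b\text{ on }B(x,s)\},$$
$$I_{a,b}(x,R)=\int_0^R\ \sup_{r\le r'\le R}\delta_{a,b}(x,r')\,dr .$$
The supremum defining $\delta_{a,b}$ is positive and attained. Our replacement for (S) is:

**(O)** For every $x\in X$ and all $a<b$, $\ I_{a,b}(x,R)\to\infty$ as $R\to\infty$.

Note that $\delta_{a,b}(x,r)\ge s$ whenever $s\le1$ and $|H(\cdot,r)-H(x,r)|\le (b-a)/2$ on $B(x,s)$. Thus (S), even on bounded sets only, gives $\delta_{a,b}(x,r)\ge c/(1+r)$ and implies (O).

For $0<R\le\infty$ we also consider equicontinuity in $r$:

**(E$_R$)** For every $\eta>0$ there is $\varepsilon>0$ such that $|H(x,r)-H(x,r')|\le\eta$ whenever $x\in X$, $r,r'\in[0,R)$ and $w(x)|r-r'|\le\varepsilon$.

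Call $H$ **admissible** if it satisfies (O), satisfies (E$_R$) for all finite $R$, and is of at least one of the following types:

- (i) (E$_\infty$) holds;
- (ii) for all $a<b$, the divergence in (O) is uniform in $x$;
- (iii) $H$ is nondecreasing in $r$;
- (iv) $H$ is nonincreasing in $r$.

Every Hamiltonian satisfying (A) or $(*)$ is admissible, of both types (i) and (ii).

### New results

Solutions on $X$ are understood in the slope sense of [GS], recalled in §2.

**Theorem 1.** Let $F:X\times\mathbb R\times[0,\infty)\to\mathbb R$ be continuous, with $F(x,s,r)-\lambda s$ nondecreasing in $s$ for some $\lambda>0$. Assume that the Hamiltonians $F(\cdot,s,\cdot)$, $s\in\mathbb R$, are admissible of a common type. (For example, $F=s+H$ with $H$ admissible.) Consider the equation $F(x,u,|\nabla u|)=0$.

1. If $u$ is a subsolution bounded above and $v$ is a supersolution bounded below, then $u\le v$.
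2. If $F(\cdot,0,0)$ is bounded, there is exactly one bounded continuous solution.
3. For types (i), (iii) and (iv), assertion 1 also holds on every open set $\Omega$, provided $u$ and $-v$ are upper semicontinuous and bounded above on $\overline\Omega$, and $u\le v$ pointwise on $\partial\Omega$.

**Theorem 2.** Let $H:[0,T]\times X\times[0,\infty)\to\mathbb R$ be continuous, and bounded on $\{r\le R\}$ for each $R$. Assume that $|H(t,x,r)-H(s,x,r)|\le\omega(|t-s|)$ for a nondecreasing modulus $\omega$, and that the $H(t,\cdot,\cdot)$ are admissible of a common type (i), (iii) or (iv). Let $h$ be bounded and uniformly continuous, and consider
$$u_t+H(t,x,|\nabla u|)=0\quad\text{on }(0,T)\times X.$$
Let $u$ be a subsolution and $v$ a supersolution, with $u$ and $-v$ bounded and upper semicontinuous on $[0,T)\times X$. If $u(0,\cdot)\le h\le v(0,\cdot)$, then $u\le v$. There is exactly one bounded continuous solution with initial value $h$.

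**Theorem 3.** Let $M$ be a complete connected $C^1$ Finsler manifold in the sense of Palais, modelled on a Banach space $Y\ne0$. Define viscosity solutions by Fréchet sub- and superdifferentials, with $\|du\|_x$ in place of $|\nabla u|$.

1. For every $Y$, the solutions given by Theorems 1 and 2 are viscosity solutions.
2. If $Y$ is Asplund, Theorems 1 and 2 hold for viscosity sub- and supersolutions.
3. If $Y$ is not Asplund, there is a bounded Lipschitz $f$ such that $u+\|du\|_x=f$ has two distinct bounded continuous viscosity solutions on $M$.

A space with a $C^1$ Lipschitz bump is Asplund, and in that case our definition agrees with that of [JJRS], by their Theorem 2.4. So the Lipschitz, coercivity and bump hypotheses all disappear from the stationary theory of [JJRS].

The improvement over [GS] is the replacement of uniform continuity and (S) by the pointwise condition (O). For example, let $f$ be *any* bounded continuous function. Then each of the following equations has a unique bounded solution.

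- **$u+G(|\nabla u|)=f$**, where $G$ is uniformly continuous, or continuous and unbounded. In the first case $\delta_{a,b}(x,\cdot)$ has a positive lower bound, and the type is (i). In the second, $\delta_{a,b}(\cdot,r_k)\equiv1$ along a sequence $r_k\to\infty$, and the type is (ii).
- **$u+c(x)|\nabla u|=f$**, where $c$ is bounded, continuous and of arbitrary sign, and $\int_0^1 ds/\sup_{B(x,s)}|c|=\infty$ at each *zero* $x$ of $c$. At such a zero, $\delta_{a,b}(x,r)\ge s$ if $s$ is small and $r\sup_{B(x,s)}|c|\le(b-a)/4$. At other points, $\delta_{a,b}(x,r)$ has a positive lower bound for large $r$.

Section 7 shows that the integral test is sharp. It also shows that comparison with merely continuous $f$ fails on Hilbert space if the Hamiltonian may depend on the direction of the gradient.

Two limitations should be noted. We do not treat the classes of growing solutions considered in [GS]. Also, Theorem 2 is more restrictive in the time variable than the evolution version of (A), which allows a term $Cr|t-s|$.

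The new ingredient is Lemma 4. The other tools are standard: Ekeland's principle, doubling of variables [CL], Perron's method [I1, GS], and multiplication of the subsolution by a constant close to $1$ [I2].

## 2. Definitions

For locally Lipschitz $\psi$, set
$$|\nabla^\pm\psi|(x)=\limsup_{y\to x}\frac{(\psi(y)-\psi(x))^\pm}{d(x,y)},\qquad |\nabla\psi|=\max\{|\nabla^+\psi|,|\nabla^-\psi|\}.$$
Call $\psi$ an *upper test function* on an open set if $|\nabla^-\psi|=|\nabla\psi|$ and this function is continuous there. Call it a *lower test function* if $-\psi$ is an upper one.

Let $k\ge0$. Moving along almost shortest paths shows that $k\,d(z,\cdot)$ is an upper test function off $z$, with slope $k$. Likewise $\frac k2d(z,\cdot)^2$ is one on $X$, with slope $k\,d(z,\cdot)$.

We use one notation for both kinds of equation.

- *Stationary case.* $Z\subset X$ is open and $P=[0,\infty)$. Test functions are $\varphi=\psi$, with $J\varphi=|\nabla\psi|$. The symbol $\varepsilon$ denotes a nonnegative number.
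- *Time-dependent case.* $Z=(0,T)\times X$ with the sum metric, and $P=\mathbb R\times[0,\infty)$. Test functions are $\varphi=\vartheta(t)+\psi(x)$ with $\vartheta\in C^1$, and $J\varphi=(\vartheta',|\nabla\psi|)$. Here $\varepsilon=(\varepsilon_0,\varepsilon_1)$, and "$\varepsilon$-Lipschitz" means $\varepsilon_0$-Lipschitz in $t$ and $\varepsilon_1$-Lipschitz in $x$. The inequality $|p-q|\le\varepsilon$, and addition of a number to $\varepsilon$, are read componentwise.

Let $F:Z\times\mathbb R\times P\to\mathbb R$ be continuous. A real-valued upper semicontinuous (usc) function $u$ *satisfies $F\le0$ at $z$* if the following holds. Whenever $\varphi$ is an upper test function near $z$, $g$ is $\varepsilon$-Lipschitz near $z$, and $u-\varphi-g$ has a local maximum at $z$, there is $p\in P$ with
$$|p-J\varphi(z)|\le\varepsilon,\qquad F(z,u(z),p)\le0 .$$
A *subsolution* satisfies this at every point. *Supersolutions* are defined symmetrically, using lower semicontinuous (lsc) functions, lower test functions, local minima and $F\ge0$. A *solution* is both.

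In the stationary case this is the definition of [GS], with local test functions and with $F$ extended constantly to $r<0$. The stationary comparison proof uses only functions of the distance as test functions, so it applies equally if test functions must be globally defined.

We use **Ekeland's principle** in the following form. Let $\Phi$ be usc and bounded above on a complete metric space, with $\Phi(z_*)$ finite, and let $\varepsilon>0$. Then there is $z_0$ with $\Phi(z_0)\ge\Phi(z_*)$ that maximizes $\Phi-\varepsilon d(\cdot,z_0)$.

It has the following consequence.

**(V)** Let $W$ be usc and bounded above on a closed subset of $X$ containing $x_*$, and let $\beta>0$. Then there are a point $x_0$ with $W(x_0)\ge W(x_*)-\beta\log w(x_*)$ and a function $g$, which is $3\beta/w(x_0)$-Lipschitz near $x_0$, such that $W-g$ is maximal at $x_0$.

Indeed, put $\Phi=W-\beta\log w$. On $\{\Phi\ge\Phi(x_*)\}$ we have $w\le A$ for some $A$. Apply Ekeland's principle with $\varepsilon=\beta/A$ and take $g=\beta\log w+\varepsilon d(\cdot,x_0)$.

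## 3. Comparison for the stationary equation

Let $H$ be continuous and satisfy (E$_R$) for all finite $R$. Consider the following local situation.

**(L)** We are given $B=B(x_0,\rho)$ with $\rho\le1$, an usc function $u$ and an lsc function $v$ on $B$, and numbers $a<b$, $m<u(x_0)$, $n>v(x_0)$, $K>0$, such that:

- $u\le m+K$ and $v\ge n-K$ on $B$;
- $u$ satisfies $H\le a$ at every point of $B\cap\{u>m\}$;
- $v$ satisfies $H\ge b$ at every point of $B\cap\{v<n\}$.

**Lemma 4 (automatic Lipschitz regularity).** Assume (L). If $a<a'<b'<b$ and $\rho\, I_{a',b'}(x_0,R)>4K$, then $u$ or $v$ is $R$-Lipschitz in a neighbourhood of $x_0$.

*Proof.* Write $\delta(r)=\delta_{a',b'}(x_0,r)$. The number $I_{a',b'}(x_0,R)$ is the area of the union of the open rectangles $(0,\delta(r))\times(0,r)$, $0<r\le R$. For each such $r$,
$$H(\cdot,r)\ge a'\ \text{ on }B(x_0,\delta(r))\qquad\text{or}\qquad H(\cdot,r)\le b'\ \text{ on }B(x_0,\delta(r)).$$
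So the rectangles belonging to one of these two alternatives cover an area greater than $2K/\rho$. Replacing $(u,v,H)$ by $(-v,-u,-H)$ if necessary, we may assume it is the first. By inner regularity, finitely many of these rectangles, with heights $r_1,\dots,r_N$, already cover an area greater than $2K/\rho$.

Put $s_k=\rho\,\delta(r_k)/2$, $s_*=\min_k s_k$, $S=\max_k s_k$, and
$$\phi(s)=\int_0^s\max\{r_k:\ s_k\ge\tau\}\,d\tau\qquad(0\le s\le S).$$
Then $\phi$ is concave, increasing and $R$-Lipschitz. Also $\phi(S)$ is $\rho/2$ times the area covered, so $\phi(S)>K$.

Fix $z\in B(x_0,s_*)$. The closed ball $\bar B(z,s_k)$ lies in $B(x_0,2s_k)$. Hence it lies in $B$, and
$$H(\cdot,r_k)\ge a'\quad\text{on }\bar B(z,s_k).\tag{1}$$
Put $\bar u=\max(u,m)$. We claim that
$$u\le\bar u(z)+\phi(d(z,\cdot))\quad\text{on }\bar B(z,S).\tag{2}$$

Suppose not. By (E$_{R+1}$), choose $\varepsilon\in(0,1)$ such that $|H(y,r)-H(y,r_k)|<a'-a$ for all $k$, all $y\in B$ and all $r\geq 0$ with $|r-r_k|\le\varepsilon$. Ekeland's principle gives $y\in\bar B(z,S)$ with
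$$u(y)-\phi(d(z,y))>\bar u(z)$$
that maximizes $u-\phi(d(z,\cdot))-\varepsilon d(y,\cdot)$ on $\bar B(z,S)$. Put $\tau=d(z,y)$. The displayed inequality gives $u(y)>m$ and $\tau>0$. It also gives $\tau<S$, because $u\le m+K$ and $\phi(S)>K$.

Choose $k$ with $s_k\ge\tau$ and $r_k=\max\{r_i:s_i\ge\tau\}$. By concavity, $\phi(s)\le\phi(\tau)+r_k(s-\tau)$ on $[0,S]$. Hence $u-r_k\,d(z,\cdot)-\varepsilon d(y,\cdot)$ has a local maximum at $y$. Therefore $H(y,r)\le a$ for some $r\ge 0$ with $|r-r_k|\le\varepsilon$. It follows that $H(y,r_k)<a'$, contradicting (1). This proves (2).

By (2), $\bar u(x)\le\bar u(z)+R\,d(x,z)$ for all $x,z\in B(x_0,s_*/2)$. So $\bar u$ is $R$-Lipschitz there. Since $\bar u(x_0)>m$, we have $\bar u>m$, and hence $u=\bar u$, near $x_0$. ∎

The next lemma is the classical observation that comparison is local when one of the two functions is Lipschitz.

**Lemma 5.** Assume (L), and suppose that $u$ or $v$ is $R$-Lipschitz near $x_0$. Let $\theta\in[\frac12,2]$ and $\varepsilon\le1$. Let $g$ be $\varepsilon$-Lipschitz near $x_0$, and suppose that $\theta u-v-g$ has a local maximum at $x_0$. Then there are $r,r'\in[0,8R+6]$ with
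$$|\theta r-r'|\le\varepsilon,\qquad H(x_0,r')-H(x_0,r)\ge b-a .$$

*Proof.* Take a closed ball $Q\subset B$ centred at $x_0$ on which the Lipschitz and maximum properties hold. On $Q\times Q$ put
$$\Phi_j(x,y)=\theta u(x)-v(y)-g(x)-\tfrac j2d(x,y)^2-d(x,x_0)^2 .$$
Ekeland's principle gives $(x_j,y_j)$ with $\Phi_j(x_j,y_j)\ge\Phi_j(x_0,x_0)$ that maximizes $\Phi_j(x,y)-\frac1j\big(d(x,x_j)+d(y,y_j)\big)$.

Let $L=2R+1$. Whichever of $u,v$ is Lipschitz, we have
$$\theta u(x)-v(y)-g(x)\le\Phi_j(x_0,x_0)+L\,d(x,y).$$
With $d_j=d(x_j,y_j)$, this gives $\frac j2d_j^2+d(x_j,x_0)^2\le Ld_j$. So $jd_j\le2L$ and $x_j,y_j\to x_0$.

Moreover $\theta u(x_j)-v(y_j)\ge\theta u(x_0)-v(x_0)-o(1)$. By semicontinuity, $u(x_j)\to u(x_0)$ and $v(y_j)\to v(x_0)$. For large $j$ we may therefore test $u$ at $x_j$ and $v$ at $y_j$. We obtain $r_j,r_j'\ge0$ with
$$H(x_j,r_j)\le a,\quad H(y_j,r_j')\ge b,\quad |\theta r_j-jd_j|\le\varepsilon+o(1),\quad|r_j'-jd_j|\le1/j .$$
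Passing to a convergent subsequence proves the lemma. ∎

Call $\theta\in[\frac12,2]$ *suitable* if $\theta=1$ for types (i) and (ii), $\theta<1$ for type (iii), and $\theta>1$ for type (iv).

**Lemma 6.** Let $H$ be admissible of type (i), (iii) or (iv), let $\theta$ be suitable, and let $\nu>0$. There is $\varepsilon>0$ such that $H(x,r')-H(x,r)<\nu$ whenever $w(x)|\theta r-r'|\le\varepsilon$.

*Proof.* For type (i) this is (E$_\infty$). For type (iii) only $r'>r$ matters, and for type (iv) only $r'<r$. In both of these cases,
$$|\theta r-r'|=|r-r'|+|\theta-1|\,r .$$
So $w(x)|r-r'|\le\varepsilon$ and $r\le\varepsilon/|\theta-1|$. For small $\varepsilon$, (E$_1$) applies. ∎

**Proof of Theorem 1, parts 1 and 3.** In part 1 put $\Omega=X$. Let $u\le K$ and $v\ge-K$ on $\overline\Omega$, with $K>0$. Suppose $u(x_*)-v(x_*)=6\gamma>0$; then $|u(x_*)|\le K$. Fix a suitable $\theta$ with $2K|\theta-1|\le\gamma$.

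For small $\beta>0$, apply (V) to $\theta u-v$ on $\overline\Omega$. This gives $x_0$ and $g$ with $\theta u(x_0)-v(x_0)\ge4\gamma$. It follows that $|u(x_0)|,|v(x_0)|\le2K$ and $u(x_0)-v(x_0)\ge3\gamma$. In particular $x_0\in\Omega$.

Choose $m\in\gamma\mathbb Z$ with
$$v(x_0)<n:=m-\gamma<m<u(x_0).$$
Since $|m|\le2K$, the number $m$ lies in a finite set independent of $\beta$. By the monotonicity of $F$, (L) holds for $H_m=F(\cdot,m,\cdot)$ with $a=0$, $b=\lambda\gamma$, and $3K$ in place of $K$. If $\Omega=X$ we may take $\rho=1$.

Apply (O) and Lemma 4 with $a'=b/3$ and $b'=2b/3$. One of $u,v$ is then $R$-Lipschitz near $x_0$, for some $R$. Lemma 5 gives $r,r'\in[0,8R+6]$ with
$$w(x_0)|\theta r-r'|\le3\beta,\qquad H_m(x_0,r')-H_m(x_0,r)\ge\lambda\gamma .\tag{3}$$
For types (i), (iii) and (iv), this contradicts Lemma 6 when $\beta$ is small. For type (ii) we have $\rho=1$, so $R$ can be chosen independently of $x_0$ and $\beta$. Then (3) contradicts (E$_{8R+7}$) when $\beta$ is small. ∎

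## 4. Existence

We include Perron's method for completeness. Both lemmas cover the stationary and the time-dependent case.

**Lemma 7.** On an open set, let $\varphi$ be a lower test function, let $g$ be $\varepsilon$-Lipschitz, and put $\chi=\varphi+g$. Suppose $F(z,\chi(z),p)\le0$ for all $z$ and all $p\in P$ with $|p-J\varphi(z)|\le\varepsilon$. Then $\chi$ is a subsolution. The symmetric statement holds for supersolutions.

*Proof.* Suppose $\chi-\tilde\varphi-\tilde g$ has a local maximum at $z$, where $\tilde\varphi$ is an upper test function and $\tilde g$ is $\tilde\varepsilon$-Lipschitz. In the stationary case we get, at $z$,
$$|\nabla^+\varphi|\le|\nabla\tilde\varphi|+\varepsilon+\tilde\varepsilon,\qquad|\nabla^-\tilde\varphi|\le|\nabla\varphi|+\varepsilon+\tilde\varepsilon .$$
Thus $|J\varphi(z)-J\tilde\varphi(z)|\le\varepsilon+\tilde\varepsilon$. In the time-dependent case the same inequality follows by varying $t$ and $x$ separately. So some $p\in P$ lies within $\varepsilon$ of $J\varphi(z)$ and within $\tilde\varepsilon$ of $J\tilde\varphi(z)$. ∎

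**Lemma 8.** Let $\underline u\le\overline u$ be a continuous subsolution and a continuous supersolution on $Z$. Then there is a subsolution $U$ with $\underline u\le U\le\overline u$ whose lsc envelope $U_*$ is a supersolution.

*Proof.* Let $U$ be the usc envelope of the supremum of all subsolutions between $\underline u$ and $\overline u$. Then $\underline u\le U\le\overline u$.

*$U$ is a subsolution.* Let $\varphi$ be an upper test function and $g$ be $\varepsilon$-Lipschitz. Suppose $U-\varphi-g$ attains its maximum $0$ over a small closed ball at the centre $z$. Choose subsolutions $u_j$ from the family and points $z_j'\to z$ with $u_j(z_j')\to U(z)$.

Apply Ekeland's principle to $u_j-\varphi-g-d(\cdot,z)^2$, starting at $z_j'$, with parameter $1/j$. At the resulting point $z_j$, the value of this function lies between $o(1)$ and $-d(z_j,z)^2$. Hence $z_j\to z$ and $u_j(z_j)\to U(z)$. Testing $u_j$ gives $p_j$ with $|p_j-J\varphi(z_j)|\le\varepsilon+o(1)$ and $F(z_j,u_j(z_j),p_j)\le0$. A limit point of $(p_j)$ gives the required inequality.

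Thus $U$ is the largest subsolution between $\underline u$ and $\overline u$.

*$U_*$ is a supersolution.* Otherwise there are $z$ and $\chi=\varphi+g$, with $\varphi$ a lower test function and $g$ $\varepsilon$-Lipschitz, such that $U_*-\chi$ has local minimum $0$ at $z$ and
$$F(z,\chi(z),p)<0\quad\text{for all }p\in P\text{ with }|p-J\varphi(z)|\le\varepsilon .$$
Then $\chi(z)<\overline u(z)$, since otherwise $\chi$ would touch the supersolution $\overline u$ from below at $z$. By compactness there is $\kappa>0$ such that $F(z',s,p)<0$ for $(z',s)$ near $(z,\chi(z))$ and $|p-J\varphi(z)|\le\varepsilon+2\kappa$.

For small $\rho$, Lemma 7 shows that $\tilde\chi=\chi+\kappa(\rho-d(\cdot,z))$ is a subsolution on $B(z,2\rho)$. It lies below $\overline u$ there, and below $U$ where $d(\cdot,z)\ge\rho$. So $\max(U,\tilde\chi)$, extended by $U$ outside $B(z,2\rho)$, belongs to the family. Hence $U\ge\tilde\chi$ near $z$, and $U_*(z)\ge\chi(z)+\kappa\rho$. This is a contradiction. ∎

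**Proof of Theorem 1, part 2.** Let $C=\lambda^{-1}\sup|F(\cdot,0,0)|$. By Lemma 7, $-C$ is a subsolution and $C$ is a supersolution. Lemma 8 and part 1 give $U\le U_*$. So $U$ is a continuous solution, and it is unique by part 1. ∎

## 5. Proof of Theorem 2

**Step 1: barriers.** By inf-convolution, choose bounded $L_k$-Lipschitz functions $h_k$ with $|h-h_k|\le1/k$. Put $C_k=k+\sup_{r\le L_k+1}|H|$ and
$$\overline u=\inf_k\big(h_k+\tfrac1k+C_kt\big),\qquad\underline u=\sup_k\big(h_k-\tfrac1k-C_kt\big),\qquad\sigma(t)=\inf_k\big(\tfrac2k+C_kt\big).$$
Then $\sigma$ is nondecreasing, $\sigma(0+)=0$, and $h-\sigma\le\underline u\le h\le\overline u\le h+\sigma$. Locally in $t>0$ only finitely many $k$ matter. So, by Lemma 7, $\underline u$ is a continuous subsolution and $\overline u$ a continuous supersolution on $(0,T)\times X$.

We claim that $u\le\overline u$. Otherwise $u-h_k-\frac1k-C_kt-\frac\mu{T-t}$ is positive somewhere, for some $k$ and some $\mu>0$. Extend this function by $-\infty$ at $t=T$ and apply Ekeland's principle with parameter $1$. The function is positive at the resulting point, so $0<t<T$ there. Test with $\vartheta=C_kt+\frac\mu{T-t}$, $\psi=0$ and a $(1,L_k+1)$-Lipschitz $g$. We get $\alpha+H(t,x,r)\le0$ with $\alpha>C_k-1$ and $r\le L_k+1$, which is impossible.

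Likewise $v\ge\underline u$. Hence
$$u(t,x)-v(s,x)\le\sigma(t)+\sigma(s).\tag{4}$$

**Step 2: doubling the time variable only.** Let $|u|,|v|\le K$, and suppose $(u-v)(t_*,x_*)=5\gamma>0$. Choose, in this order:

- $\mu>0$ with $2\mu/(T-t_*)\le\gamma$, and put $\nu=\mu/T^2$;
- $j$ so large that $\ell=\sqrt{6K/j}$ satisfies $2\sigma(\ell)<\gamma$ and $\omega(2\ell)\le\nu/8$;
- a suitable $\theta$ with $K|\theta-1|\le\gamma$ and $|\theta^{-1}-1|\,(jT+9K^2/\mu)\le\nu$.

Set
$$\xi(t,s)=\frac j2(t-s)^2+\frac\mu{T-t}+\frac\mu{T-s},\qquad W(x)=\max_{t,s\in[0,T)}\big[\theta u(t,x)-v(s,x)-\xi(t,s)\big].$$
The maximum is attained in a compact set independent of $x$. So $W$ is bounded and usc. Also $W(x_*)\ge3\gamma$.

For small $\beta$, (V) gives $x_0$ and $g$ with $W(x_0)\ge2\gamma$. Let $(t_0,s_0)$ attain $W(x_0)$. Then $\xi(t_0,s_0)\le3K$, so $|t_0-s_0|\le\ell$. Moreover $u(t_0,x_0)-v(s_0,x_0)\ge\gamma$, so (4) forces $t_0,s_0>0$.

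Put $A_1=\partial_t\xi(t_0,s_0)$ and $A_2=-\partial_s\xi(t_0,s_0)$. Then $A_1-A_2\ge2\nu$ and $|A_1|\le jT+9K^2/\mu$. Therefore $A_1/\theta-A_2\ge\nu$.

**Step 3: reduction to (L).** Define
$$\vartheta_1(t)=\frac{A_1(t-t_0)+\Lambda(t-t_0)^2}{\theta},\qquad\vartheta_2(s)=A_2(s-s_0)-\Lambda(s-s_0)^2 .$$
Take $\Lambda$ large. Then take small compact intervals $T_1,T_2\subset(0,T)$ centred at $t_0,s_0$, of radius at most $\ell$. By Taylor's formula we can arrange that
$$\xi(t,s)-\xi(t_0,s_0)<\theta\vartheta_1(t)-\vartheta_2(s)\quad\text{on }(T_1\times T_2)\setminus\{(t_0,s_0)\},$$
and that $|\vartheta_1'-A_1/\theta|\le\nu/8$ on $T_1$ and $|\vartheta_2'-A_2|\le\nu/8$ on $T_2$. Let
$$U(x)=\max_{t\in T_1}\,[u(t,x)-\vartheta_1(t)],\qquad V(x)=\min_{s\in T_2}\,[v(s,x)-\vartheta_2(s)].$$
These functions are bounded, $U$ is usc and $V$ is lsc. We have $\theta U-V\le W+\xi(t_0,s_0)$, with equality at $x_0$. So $\theta U-V-g$ is maximal at $x_0$.

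By the strict inequality above, $U(x_0)$ is attained only at $t_0$, and $V(x_0)$ only at $s_0$. Choose $m<U(x_0)$ larger than the values of $u(\cdot,x_0)-\vartheta_1$ at the two endpoints of $T_1$. By upper semicontinuity, if $x$ is near $x_0$ and $U(x)>m$, then $U(x)$ is attained at an interior point $t$ of $T_1$. Adding $\vartheta_1$ turns any test for $U$ at such an $x$ into a test for $u$ at $(t,x)$ with $\varepsilon_0=0$. Hence $U$ satisfies
$$H(t_0,\cdot,\cdot)\le a:=-A_1/\theta+\nu/4$$
at these points. In the same way, for some $n>V(x_0)$, the function $V$ satisfies $H(t_0,\cdot,\cdot)\ge b:=-A_2-\nu/4$ at the points near $x_0$ where $V<n$.

Thus (L) holds for $U,V$, with $b-a\ge\nu/2$. By (O) and Lemmas 4 and 5, there are $r,r'\ge0$ with
$$w(x_0)|\theta r-r'|\le3\beta,\qquad H(t_0,x_0,r')-H(t_0,x_0,r)\ge\nu/2 .$$
Lemma 6 holds uniformly in $t_0$, by the modulus $\omega$ and a finite net in $[0,T]$. Since $\theta$ and $\nu$ do not depend on $\beta$, small $\beta$ gives a contradiction. This proves comparison.

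**Step 4: existence.** Apply Lemma 8 to $\underline u$ and $\overline u$. Extend the resulting subsolution and its lsc envelope by $h$ at $t=0$. By Step 1, both extensions are continuous at the points of $\{0\}\times X$. By comparison they coincide, and so give the unique solution. ∎

## 6. Proof of Theorem 3

The manifold $M$ is a complete length space. Fix a chart at $x$, give $Y$ the norm $\|\cdot\|_x$, and let $\eta>0$. By Palais' condition, the tangent norms near $x$ are $(1+\eta)$-equivalent to this norm. Short paths starting near $x$ stay in the chart, so the chart is $(1+\eta)$-bi-Lipschitz near $x$.

Write $D^\pm$ for the Fréchet super- and subdifferentials, computed in charts. The bi-Lipschitz property has two consequences:

- A $C^1$ function $\psi$ is both an upper and a lower test function, with $|\nabla\psi|(x)=\|d\psi(x)\|_x$.
- For locally Lipschitz $\psi$,
$$q\in D^-\psi(x)\ \Longrightarrow\ |\nabla^-\psi|(x)\le\|q\|_x\le|\nabla^+\psi|(x).\tag{5}$$

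In parts 1 and 2 we treat subsolutions; supersolutions are symmetric. For $\mathbb R^n$, the equivalence of the two notions is noted in [MN].

**Part 1.** Let $u$ be a subsolution in the sense of §2, and let $p\in D^+u(z)$. Take $\varphi$ affine in a chart, with $d\varphi(z)=p$. For every $\eta>0$, the function $u-\varphi-\eta\, d(\cdot,z)$ has a local maximum at $z$. Letting $\eta\to0$ gives the viscosity inequality for $p$.

**Part 2.** It suffices to prove the converse implication when $Y$ is Asplund. We use Fabian's fuzzy sum rule ([Fa]; [Mo, Theorem 2.33]):

> In an Asplund space, let $f_1$ be lsc and $f_2$ Lipschitz near $z$, let $p\in D^-(f_1+f_2)(z)$, and let $\eta>0$. Then there are points $z_i$ and $p_i\in D^-f_i(z_i)$, $i=1,2$, with $\|z_i-z\|<\eta$, $|f_i(z_i)-f_i(z)|<\eta$ and $\|p_1+p_2-p\|<\eta$.

Let $u$ be a viscosity subsolution. Suppose $u-\psi-g$ has a local maximum at $x$, with $\psi$ an upper test function and $g$ $\varepsilon$-Lipschitz. Apply the rule twice, in a chart, to $-u+(\psi+g)$. We get $x_j,y_j,z_j\to x$ with $u(x_j)\to u(x)$, and
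$$p_j\in D^+u(x_j),\quad q_j\in D^-\psi(y_j),\quad e_j\in D^-g(z_j),\qquad p_j-q_j-e_j\to0\ \text{ in the chart}.$$
By (5), $\|q_j\|_{y_j}=|\nabla\psi|(y_j)\to|\nabla\psi|(x)$ and $\|e_j\|_{z_j}\le\varepsilon$. By Palais' condition, a subsequence of $\|p_j\|_{x_j}$ converges to some $r$ with $|r-|\nabla\psi|(x)|\le\varepsilon$. The viscosity inequalities at $x_j$ give $F(x,u(x),r)\le0$.

In the time-dependent case, argue in the Asplund space $\mathbb R\times Y$. A subdifferential of $\vartheta+\psi$ has the form $(\vartheta',q)$ with $q\in D^-\psi$, and the time component of $e_j$ has modulus at most $\varepsilon_0$. So the same argument applies componentwise.

**Part 3.** A non-Asplund space has an equivalent norm $N$ that is nowhere Fréchet differentiable ([DGZ, §I.5]; [Ph, Chapter 2]). In a chart centred at a point $z$, put $f=-\big((\rho-N)^+\big)^2$ with $\rho$ small, and extend $f$ by $0$. Then $f$ is bounded, Lipschitz and nonconstant, and is minimal at $z$.

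Where $f=0$ we have $df=0$. Where $f<0$ we have $D^+f=\emptyset$. Indeed, otherwise the convex function $N=\rho-\sqrt{-f}$ would be superdifferentiable at that point, hence Fréchet differentiable. So $f$ is a viscosity subsolution of $u+\|du\|_x=f$. It is trivially a supersolution.

Theorem 1 provides a solution $U$ of the same equation in the sense of §2. By part 1 it is a viscosity solution. It remains to show $U\ne f$.

Choose $y$ and $\eta>0$ with $f(y)-2\eta\, d(z,y)>f(z)$. Ekeland's principle gives $x_0\ne z$ maximizing $f-2\eta\, d(z,\cdot)-\eta\, d(x_0,\cdot)$. If $U=f$, testing at $x_0$ gives $r\ge\eta$ with $f(x_0)+r\le f(x_0)$, which is absurd. ∎

## 7. Sharpness

The first example shows that no integrable nonincreasing lower bound on $\delta_{a,b}$ can replace (O).

**Proposition 9.** Let $\Delta:[0,\infty)\to(0,1]$ be nonincreasing and integrable. There is a continuous $H$ on $\mathbb R\times[0,\infty)$, convex and $1$-Lipschitz in $r$, with $H(\cdot,0)$ bounded, such that:

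- for all $x$ and all $a<b$, we have $\delta_{a,b}(x,r)\ge\Delta(r)$ for all large $r$;
- $u+H(x,|u'|)=0$ has infinitely many bounded continuous viscosity solutions.

*Proof.* Replacing $\Delta(r)$ by the larger function $\int_{r-1}^r\Delta(t^+)\,dt$, we may assume $\Delta$ is continuous. Put
$$D(r)=e^{-r}+\sum_{k\ge1}\min\{\eta_k,\Delta(r/k)\},$$
where $0<\eta_k\le2^{-k}$ is so small that the $k$-th term has integral at most $2^{-k}$. Then $D$ is continuous, strictly decreasing and integrable. For each $k$, we have $D(kr)\ge\Delta(r)$ for all large $r$.

Define $c(0)=0$, $c(x)=1/D^{-1}(|x|)$ for $0<|x|\le D(1)$, and $c=1$ elsewhere. Then $c$ is continuous, $0\le c\le1$, and $1/c$ is locally integrable. Put
$$q(x)=\exp\Big(-\int_0^{|x|}\frac{ds}{c(s)}\Big),\qquad f(x)=\operatorname{sgn}(x)\,(1-q(x)),\qquad H(x,r)=|c(x)r-q(x)|-f(x).$$

Near any $x\ne0$, $H\to\infty$ uniformly as $r\to\infty$. So $\delta_{a,b}(x,r)$ has a positive lower bound for large $r$. For the point $0$, fix $k\ge4/(b-a)$. If $r$ is large and $|x|<D(kr)$, then $c(x)r\le1/k$ and $|H(x,r)-H(0,r)|\le2/k$. Hence $\delta_{a,b}(0,r)\ge D(kr)\ge\Delta(r)$.

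For $0\le\kappa<1$ let $u_\kappa=f-\kappa q$. Off the origin,
$$c\,u_\kappa'=(1+\kappa\operatorname{sgn}x)\,q>0,$$
so the equation holds classically. At the origin $u_\kappa'=+\infty$, so $D^\pm u_\kappa(0)=\emptyset$. Thus every $u_\kappa$ is a viscosity solution. ∎

The second example shows that Theorem 1 depends on the Hamiltonian being a function of the norm of the gradient. It also shows that uniform continuity of $h$ in Theorem 2 cannot be weakened to continuity. It is in the spirit of the counterexample to the local fuzzy sum rule in [VZ].

**Proposition 10.** Comparison of bounded semicontinuous viscosity sub- and supersolutions fails:

1. for the stationary equation $u+\partial_tu+\|D_xu\|=f(t,x)$ on the Hilbert space $\mathbb R\times\ell^2$, for some bounded continuous $f$;
2. for the Cauchy problem $u_t+\|D_xu\|=0$ on $\ell^2$, for some bounded continuous initial value.

*Proof.* Let $(e_n)$ be the standard basis of $\ell^2$, and put
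$$\Gamma=\{(t,x):t+\|x\|\le0\},\qquad S=\{0\}\cup\{(\tfrac1n-s,\,se_n):\ n\ge1,\ 0\le s\le2\}.$$
Both sets are closed, and $\Gamma\cap S=\{0\}$. For $C>0$ and a nonnegative $k\in C^1[0,2]$, define $u=0$ on $\Gamma$ and $u=-C$ elsewhere. Define $v=-k(\|x\|)$ on $S$ and $v=0$ elsewhere. Then $u$ is usc and $v$ is lsc.

From any point of $\Gamma$ one can move within $\Gamma$ in every direction $(-1,e)$ with $\|e\|=1$. Off $\Gamma$, the function $u$ is locally constant. Hence $\tau+\|p\|\le0$ for every $(\tau,p)\in D^+u$, at every point.

At a point of $S$ with $\|x\|=s<2$, every $(\tau,p)\in D^-v$ satisfies $\tau+\|p\|\ge k'(s)$. On the $n$-th segment this follows by moving in the direction $(-1,e_n)$. At the origin it follows by using the points $(\frac1n-s_n,s_ne_n)$ with $s_n=n^{-1/2}$.

For part 1, take $k(s)=e^s(4-s^2)$ and $C=4e^2$, so that $k'-k=-2se^s$. By Tietze's theorem there is a continuous $f$ with values in $[-C,0]$, equal to $0$ on $\Gamma$ and to $-2\|x\|e^{\|x\|}$ on $S$. Then $u$ is a subsolution, and $v$ satisfies the supersolution inequality at the points of $S$ with $s<2$. At all other points $v$ takes its maximum value $0$, so $D^-v\subset\{0\}$ and the inequality holds there too. But $u(0)=0>-4=v(0)$.

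For part 2, take $k\equiv1$, $C=1$ and initial time $t=-1$. The points of $S$ with $t>-1$ have $s<2$, so $u$ and $v$ are a sub- and a supersolution for $t>-1$. The slices of $\Gamma$ and $S$ at $t=-1$ are disjoint closed sets. By Urysohn's lemma there is a continuous $h$ with values in $[-1,0]$ such that $u(-1,\cdot)\le h\le v(-1,\cdot)$. But $u(0)=0>-1=v(0)$. ∎
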